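\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\na}{\mathrm{na}}
\newcommand{\eps}{\varepsilon}

\title[Li--Yorke Chaos Along Any Infinite Sequence: Short Proofs]
{Li--Yorke Chaos Along Any Infinite Sequence:
Short Proofs for Sofic Entropy and Relative Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

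\begin{abstract}
Let a countably infinite sofic group $G$ act on a compact metric space with
positive topological sofic entropy. C.~Liu showed that, for some $\delta>0$,
every injective sequence in $G$ admits a $\delta$-scrambled Cantor set. We
prove this directly from the definition of entropy, by applying the
pigeonhole principle twice and taking a weak limit. The variational
principle, Pinsker factors, relative mixing and combinatorial independence
are not needed. We also give a short proof of Liu's theorem on nontrivial
relatively mixing extensions, for arbitrary countably infinite groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Following Li and Yorke \cite{LiYorke}, a dynamical system is called chaotic
if it contains uncountably many points, any two of which are proximal but not
asymptotic. Blanchard, Glasner, Kolyada, and Maass \cite{BGKM} found such a
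set for every map of positive topological entropy. Kerr and Li extended this
to actions of sofic groups by means of combinatorial independence
\cite[Corollary~8.4]{KerrLiCI}.

In these results the times of approach and of separation may lie anywhere in
the acting group. Huang, Li, and Ye showed that for amenable groups they can
be found inside any infinite set given in advance
\cite[Theorem~1.1]{HuangLiYe}, and they raised the question for sofic groups
\cite[Remark~4.3]{HuangLiYe}. Liu answered it with the following theorem
\cite[Theorem~1.1]{Liu}. Our main purpose is to give it an elementary proof.

\begin{theorem}\label{thm:sofic}
Suppose that a countably infinite group $G$ with sofic approximation $\Sigma$
acts continuously on a compact metric space $(X,\rho)$, and that
$h_\Sigma^{\mathrm{top}}(X,G)>0$. Then there is $\delta>0$ with the following
property. For each injective sequence $\mathbf s=(s_i)_{i\geq1}$ in $G$, some
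Cantor set $K_{\mathbf s}\subseteq X$ satisfies
\begin{equation}\label{eq:LY}
 \liminf_{i\to\infty}\rho(s_ix,s_ix')=0,
 \qquad
 \limsup_{i\to\infty}\rho(s_ix,s_ix')>\delta
\end{equation}
for all distinct $x,x'\in K_{\mathbf s}$.
\end{theorem}

The proof in \cite{Liu}, the only earlier one known to us, has three stages.
The sofic variational principle \cite{KerrLiVP} supplies a measure of
positive entropy. A representation-theoretic theorem of Hayes \cite{Hayes}
shows that this measure is relatively mixing over its Pinsker factor.
Theorem~\ref{thm:abstract} below then produces the Cantor set.

We replace all three stages by a count. Positive entropy means that there are
exponentially many separated microstates. \emph{Pinning} them, that is,
prescribing their approximate values on a sparse random set of coordinates,
still leaves exponentially many. In the limit this gives a closed set
$K\subseteq X$ with $\liminf_i\diam(s_iK)=0$, which takes care of
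proximality. A second, independent pinning still leaves two microstates. They
give two points of $K$ that are close at random times chosen independently of
$K$, and yet are far apart infinitely often. This cannot happen if countably
many orbits asymptotically approximate all the orbits of $K$ along
$\mathbf s$. Hence $K$ contains an uncountable scrambled set. Apart from
basic probability, the only theorem we quote is Mycielski's.

Liu's criterion \cite[Theorem~1.2]{Liu} is thus no longer needed for
Theorem~\ref{thm:sofic}. Since it applies to all countably infinite groups,
we give it a short proof as well.

\begin{theorem}\label{thm:abstract}
Suppose that a countably infinite group $G$ acts continuously on a compact
metric space $(X,\rho)$ and preserves a Borel probability measure $\mu$. Let
$\pi:(X,\mu,G)\to(Y,\nu,G)$ be a relatively mixing factor map that is not an
isomorphism, with disintegration $\mu=\int\mu_y\,d\nu(y)$. Then the set
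$Y_{\na}$ of those $y$ for which $\mu_y$ is nonatomic has positive measure.
Moreover:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Given an injective sequence $\mathbf s$ in $G$, for $\nu$-a.e.\
$y\in Y_{\na}$ there is a dense Mycielski subset of $\supp(\mu_y)$ whose
distinct points satisfy \eqref{eq:LY} with some
$\delta=\delta_{y,\mathbf s}>0$.
\item There is $\delta_*>0$, determined by $\pi$ and $\rho$, such that for
every injective sequence $\mathbf s$ the conclusion of \textup{(i)} holds
with $\delta=\delta_*$ for all $y$ in a measurable set
$Y^*_{\mathbf s}\subseteq Y_{\na}$ of positive measure.
\end{enumerate}
\end{theorem}

Liu's argument passes to the relatively independent square, proves a relative
Blum--Hanson theorem there, and uses relative ergodicity of the square to
exclude atoms. We look instead at a single weak limit of the measures
$\mu_{s_iy}$. One inequality for this limit gives the close visits, the
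separated visits and the absence of atoms. Liu's corollary for essentially
free actions of positive Rokhlin entropy \cite[Theorem~1.3]{Liu} follows from
Theorem~\ref{thm:abstract} and Seward's work \cite{Seward} as in \cite{Liu};
we do not repeat that deduction.

Several of our ideas have precedents. Meyerovitch \cite{Meyerovitch} sampled
microstates on sparse Bernoulli sets to prove that infinite stabilizers rule
out positive sofic entropy. Revealing randomness in two independent rounds is
the sprinkling device of random graph theory. The use of Fatou's lemma to
find good times in a prescribed sequence, and of Mycielski's theorem to
finish, is as in \cite{HuangLiYe,Liu}. That mixing steers finitely many
points to prescribed targets along a given sequence goes back to Xiong and
his collaborators; see \cite{XiongChen}.

\subsection*{Organization of the paper}
Section~\ref{sec:pre} recalls the definitions and Mycielski's theorem.
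Theorem~\ref{thm:sofic} is proved in Section~\ref{sec:sofic}, and
Theorem~\ref{thm:abstract} in Section~\ref{sec:mixing}. These two sections
are independent of each other.

\section{Preliminaries}\label{sec:pre}

In what follows $G$ is a countably infinite group acting by homeomorphisms on
a compact metric space $(X,\rho)$. After rescaling $\rho$, we assume that
$\diam X\leq1$. We write $\N=\{1,2,\dots\}$ and $[d]=\{1,\dots,d\}$.

\subsection{Sofic entropy}
A \emph{sofic approximation} $\Sigma$ is a sequence of maps
$\sigma_j:G\to\Sym(d_j)$, with $d_j\to\infty$, such that for all $s,t\in G$
the proportion of $v\in[d_j]$ with $\sigma_j(st)v=\sigma_j(s)\sigma_j(t)v$
tends to $1$, and
\begin{equation}\label{eq:free}
 \frac1{d_j}\bigl|\{v\in[d_j]:\sigma_j(s)v=\sigma_j(t)v\}\bigr|
 \longrightarrow0
 \qquad\text{if }s\neq t.
\end{equation}
For maps $\varphi,\varphi':[d]\to X$, put
\[
 \rho_2(\varphi,\varphi')
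 :=\Bigl(\frac1d\sum_{v\in[d]}\rho(\varphi(v),\varphi'(v))^2\Bigr)^{1/2}.
\]
For finite $F\subseteq G$ and $\eta>0$, the set $\Map(F,\eta,\sigma_j)$ of
\emph{microstates} consists of the maps $\varphi:[d_j]\to X$ with
$\rho_2(s\varphi,\varphi\circ\sigma_j(s))<\eta$ for all $s\in F$. Let
$N_\eps(\cdot)$ be the largest size of a subset whose distinct elements are
at $\rho_2$-distance at least $\eps$. As in \cite[Section~2]{KerrLiCI},
\[
 h^\eps_\Sigma:=\inf_{F,\eta}\,\limsup_{j\to\infty}
 \frac1{d_j}\log N_\eps\bigl(\Map(F,\eta,\sigma_j)\bigr),
 \qquad
 h_\Sigma^{\mathrm{top}}(X,G):=\sup_{\eps>0}h^\eps_\Sigma.
\]

\subsection{Disintegration and relative mixing}
Let $\pi:(X,\mu,G)\to(Y,\nu,G)$ be a factor map of measure-preserving actions
on standard probability spaces. Its disintegration satisfies
$g_*\mu_y=\mu_{gy}$ for all $g\in G$ and $\nu$-a.e.\ $y$. The map $\pi$ is
\emph{relatively mixing} \cite[Definition~3.3]{Hayes} if
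\[
 \bigl\|\E\bigl((f_1\circ g^{-1})f_2\mid Y\bigr)\bigr\|_{L^2(\nu)}
 \longrightarrow0\qquad(g\to\infty)
\]
whenever $f_1,f_2\in L^\infty(\mu)$ have zero conditional expectation over
$Y$. Take $f_1$ and $f_2$ to be the conditionally centered indicators of
Borel sets $B$ and $A$, and take $g=s_i^{-1}$ for an injective sequence
$(s_i)$. This gives
\begin{equation}\label{eq:mixing}
 \mu_y(A\cap s_i^{-1}B)-\mu_y(A)\,\mu_{s_iy}(B)\longrightarrow0
 \qquad\text{in }L^2(\nu).
\end{equation}

\subsection{Scrambled sets}
Given a sequence $(s_i)$ in $G$, the formula
\[
 D(x,x'):=\limsup_{i\to\infty}\rho(s_ix,s_ix')
\]
defines a pseudometric on $X$. For $t>0$, let $R_t$ be the set of pairs with
$\liminf_i\rho(s_ix,s_ix')=0$ and $D(x,x')\geq t$. It is the intersection,
over $k\in\N$, of the open sets
\begin{equation}\label{eq:open}
 \bigcup_{i\geq k}\{\rho(s_ix,s_ix')<1/k\}
 \qquad\text{and}\qquad
 \bigcup_{i\geq k}\{\rho(s_ix,s_ix')>t-1/k\}.
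\end{equation}
A set is \emph{$t$-scrambled} if all its pairs of distinct points lie in
$R_t$. Such pairs satisfy \eqref{eq:LY} for every $\delta<t$.

A \emph{Mycielski set} is a countable union of Cantor sets. Mycielski's
theorem \cite[Theorem~1]{Mycielski} says that if $P$ is a nonempty perfect
compact metric space and $R\subseteq P^r$ is a dense $G_\delta$, then $P$ has
a dense Mycielski subset all of whose $r$-tuples of distinct points lie in
$R$. The following consequence is well known; compare \cite{BHS}.

\begin{lemma}\label{lem:cantor}
The closure of an uncountable $t$-scrambled set $Q$ contains a $t$-scrambled
Cantor set.
\end{lemma}

\begin{proof}
Fix a countable base of $X$, and delete from $Q$ every basic open set that
meets $Q$ in a countable set. Only countably many points are lost, and every
open set meeting the remainder $Q'$ meets it in an uncountable set. So
$P:=\overline{Q'}$ is nonempty and perfect, and pairs of distinct points of
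$Q'$ are dense in $P^2$. Thus $R_t\cap P^2$ is a dense $G_\delta$ in $P^2$,
and Mycielski's theorem applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:sofic}}\label{sec:sofic}

Choose $\eps>0$ and $h>0$ with $h^\eps_\Sigma>h$. Then fix an arbitrary
injective sequence $(s_i)$ in $G$. We shall find an $(\eps/4)$-scrambled
Cantor set, so that $\delta=\eps/5$ works for all sequences.

\subsection{Two rounds of random pinning}
For $m\in\N$, let $\mathcal P_m$ be a finite partition of $X$ into sets of
diameter at most $1/m$, with $\mathcal P_1=\{X\}$. Choose a probability
vector $p=(p_m)_{m\in\N}$ with all $p_m>0$ and
\begin{equation}\label{eq:kappa}
 \kappa:=\sum_{m\in\N}p_m|\mathcal P_m|<e^{h/2}.
\end{equation}
For example, take $p_m=c\,2^{-m}/|\mathcal P_m|$ for $m\geq2$, with $c>0$
small, and put the remaining mass on $m=1$.

\begin{proposition}\label{prop:pinning}
On some probability space there are random points $z,x,x'\in X$ and random
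sequences $a,b\in\N^\N$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Both $a$ and $b$ have law $p^{\otimes\N}$, and $b$ is independent of
$(z,a)$.
\item Almost surely, for all $i$,
\[
 \rho(s_ix,s_iz)\leq\frac1{a_i},\qquad
 \rho(s_ix',s_iz)\leq\frac1{a_i},\qquad
 \rho(s_ix,s_ix')\leq\frac1{b_i}.
\]
\item $\E\,\rho(s_ix,s_ix')^2\geq\eps^2$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n\in\N$. Since $h^\eps_\Sigma>h$, there is $j\geq n$ such that, writing
$\sigma=\sigma_j$ and $d=d_j$, the set
$\Map(\{s_1,\dots,s_n\},1/n,\sigma)$ has a finite subset $\Omega$ with
$|\Omega|\geq e^{hd}$ whose distinct elements are at $\rho_2$-distance at
least $\eps$.

For $\alpha:[d]\to\N$, call two elements of $\Omega$
\emph{$\alpha$-equivalent} if, at every $u\in[d]$, their values lie in the
same cell of $\mathcal P_{\alpha(u)}$. The number of classes is at most
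\[
 L(\alpha):=\prod_{u\in[d]}|\mathcal P_{\alpha(u)}|.
\]
Let $\alpha$ and $\beta$ be independent with law $p^{\otimes d}$. Then
$\E[L(\alpha)L(\beta)]=\kappa^{2d}$. By Markov's inequality and
\eqref{eq:kappa}, the event
\[
 T:=\{L(\alpha)L(\beta)<e^{hd}\}
\]
has probability at least $1-(\kappa^2e^{-h})^d$, which tends to $1$ as
$n\to\infty$.

Choose a largest $\alpha$-class and an element $\chi$ of it, \emph{as
functions of $\alpha$ alone}. On $T$ this class has more than $L(\beta)$
elements, so it contains two distinct $\beta$-equivalent elements
$\varphi,\varphi'$; choose them as functions of $(\alpha,\beta)$. Off $T$,
put $\varphi=\varphi'=\chi$. Let $v$ be uniform on $[d]$ and independent of
$(\alpha,\beta)$, write $u_i:=\sigma(s_i)v$, and set
\[
 z=\chi(v),\quad x=\varphi(v),\quad x'=\varphi'(v),\quad
 a_i=\alpha(u_i),\quad b_i=\beta(u_i).
\]
Every $a_i$ and $b_i$ has law $p$, and $X$ is compact. So the laws of
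$(z,x,x',a,b)$ on $X^3\times\N^\N\times\N^\N$ are tight as $n$ varies. We
check that any subsequential weak limit satisfies (i)--(iii).

Fix $k$. By \eqref{eq:free} and the injectivity of $(s_i)$, the points
$u_1,\dots,u_k$ are distinct with probability tending to $1$. Whenever they
are distinct, $(a_i)_{i\leq k}$ has law $p^{\otimes k}$ given $v$, and
$(b_i)_{i\leq k}$ has law $p^{\otimes k}$ given $(\alpha,v)$. Since $(z,a)$
is a function of $(\alpha,v)$, property (i) holds in the limit.

Now let $i\leq n$. Given $(\alpha,\beta)$, the point $v$ is uniform and
$\chi,\varphi,\varphi'$ are fixed elements of $\Omega$. Hence
\begin{equation}\label{eq:error}
 \E\,\rho\bigl(s_i\zeta(v),\zeta(u_i)\bigr)^2\leq1/n^2
 \qquad\text{for }\zeta=\chi,\varphi,\varphi'.
\end{equation}
By $\alpha$-equivalence, $\rho(\varphi(u_i),\chi(u_i))\leq1/a_i$. So
\eqref{eq:error} and the triangle inequality give
\[
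 \E\max\{\rho(s_ix,s_iz)-1/a_i,\,0\}\leq2/n.
\]
The integrand is a bounded continuous function of $(z,x,x',a,b)$, so the
first inequality of (ii) holds almost surely in the limit. The other two
follow in the same way from $\rho(\varphi'(u_i),\chi(u_i))\leq1/a_i$ and
$\rho(\varphi(u_i),\varphi'(u_i))\leq1/b_i$.

Finally, $u_i$ is also uniform given $(\alpha,\beta)$, and therefore
\[
 \E\,\rho(\varphi(u_i),\varphi'(u_i))^2
 =\E\,\rho_2(\varphi,\varphi')^2\geq\eps^2\,\PP(T).
\]
With \eqref{eq:error}, this gives
$\bigl(\E\,\rho(s_ix,s_ix')^2\bigr)^{1/2}\geq\eps\,\PP(T)^{1/2}-2/n$, and
(iii) holds in the limit.
\end{proof}

\subsection{The scrambled set}

\begin{proof}[Proof of Theorem~\ref{thm:sofic}]
Take $z,x,x',a,b$ from Proposition~\ref{prop:pinning}. By (iii) and the
reverse Fatou lemma, $\E\,D(x,x')^2\geq\eps^2$. Thus $D(x,x')\geq\eps$ with
positive probability. Also $a$ is almost surely unbounded, since all
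$p_m>0$.

Condition on $(z,a)$. By (i), we can fix a value of $(z,a)$, with $a$
unbounded, such that under the conditional law $b$ still has law
$p^{\otimes\N}$, property (ii) holds, and $D(x,x')\geq\eps$ with positive
probability. From now on we use this conditional law. The closed set
\[
 K:=\{w\in X:\rho(s_iw,s_iz)\leq1/a_i\text{ for all }i\}
\]
is then nonrandom, and it contains $x$ and $x'$ almost surely. Since $a$ is
unbounded,
\begin{equation}\label{eq:proximal}
 \liminf_{i\to\infty}\diam(s_iK)=0.
\end{equation}

Let $Q$ be a maximal subset of $K$ whose distinct points are at $D$-distance
at least $\eps/4$. By \eqref{eq:proximal}, $Q$ is $(\eps/4)$-scrambled. In
view of Lemma~\ref{lem:cantor}, it remains to show that $Q$ is uncountable.

Suppose that $Q$ is countable. For each $q,q'\in Q$, fix an infinite set
$I_{q,q'}\subseteq\N$ along which $\rho(s_iq,s_iq')\to D(q,q')$. The $b_i$
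are independent with law $p$, so almost surely $b$ is unbounded on each of
these countably many sets. Take an outcome for which this holds, (ii) holds,
and $D(x,x')\geq\eps$. By maximality there are $q,q'\in Q$ with
\[
 D(x,q)<\eps/4,\qquad D(x',q')<\eps/4.
\]
Let $i\to\infty$ in $I_{q,q'}$ in such a way that $b_i\to\infty$. Then
$\rho(s_ix,s_ix')\to0$ by (ii), and hence
\[
 D(q,q')=\lim\rho(s_iq,s_iq')\leq D(q,x)+D(x',q')<\eps/2.
\]
It follows that $D(x,x')<\eps/4+\eps/2+\eps/4=\eps$, a contradiction.
\end{proof}

\begin{remark}
The proof gives a little more than was stated. Any $\delta<\eps/4$ is
admissible whenever $h^\eps_\Sigma>0$. Also, the Cantor set lies in $K$, so by
\eqref{eq:proximal} it shrinks as a whole along a subsequence:
$\liminf_i\diam(s_iK_{\mathbf s})=0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:mixing}

Let $\pi$ be as in Theorem~\ref{thm:abstract}, and fix an injective sequence
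$(s_i)$ and a countable base $\mathcal B$ of $X$. A set that is $t$-scrambled
along a subsequence is $t$-scrambled along the whole sequence. By a diagonal
argument, we may therefore assume that the convergence in \eqref{eq:mixing}
holds for all $A,B\in\mathcal B$ at every point $y$ of a conull measurable
set $Y_0$.

\subsection{Limits of the conditional measures}
For a Borel probability measure $\theta$ on $X$, put
\[
 \Phi(\theta):=\iint\rho(x,x')\,d\theta(x)\,d\theta(x').
\]
The function $\Phi$ is weakly continuous and vanishes exactly at the Dirac
measures. Define
\[
 f(y):=\Phi(\mu_y),\qquad f^*(y):=\limsup_{i\to\infty}f(s_iy).
\]

\begin{lemma}\label{lem:fiber}
If $y\in Y_0$ and $t:=f^*(y)>0$, then $\mu_y$ is nonatomic and
$\supp(\mu_y)$ has a dense $t$-scrambled Mycielski subset.
\end{lemma}

\begin{proof}
By compactness there is an infinite set $I\subseteq\N$ along which
$\mu_{s_iy}$ converges weakly to a measure $\theta$ with $\Phi(\theta)=t$.
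The support of $\theta$ contains points $w,w'$ with $\rho(w,w')\geq t$. Since
$y\in Y_0$, the portmanteau theorem gives
\begin{equation}\label{eq:key}
 \liminf_{i\in I}\mu_y(A\cap s_i^{-1}B)\geq\mu_y(A)\,\theta(B)
 \qquad(A,B\in\mathcal B).
\end{equation}

Suppose that $x$ is an atom of $\mu_y$. Take disjoint basic neighborhoods
$B,B'$ of $w,w'$, and a basic neighborhood $A$ of $x$ so small that
\[
 \mu_y(A\setminus\{x\})<\mu_y(\{x\})\min\{\theta(B),\theta(B')\}.
\]
Then \eqref{eq:key} forces both $s_ix\in B$ and $s_ix\in B'$ for all large
$i\in I$, which is impossible. So $\mu_y$ is nonatomic, and
$P:=\supp(\mu_y)$ is perfect.

Let $A,A'\in\mathcal B$ meet $P$, and let $B,B'\in\mathcal B$ meet
$\supp(\theta)$. By \eqref{eq:key}, for every large $i\in I$ there are
$x\in A\cap P$ and $x'\in A'\cap P$ with $s_ix\in B$ and $s_ix'\in B'$.
Taking for $B=B'$ a small neighborhood of $w$, we see that the first set in
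\eqref{eq:open} has dense intersection with $P^2$. Taking small neighborhoods
of $w$ and $w'$, we see that the second one does too. By Baire's theorem,
$R_t\cap P^2$ is a dense $G_\delta$ in $P^2$, and Mycielski's theorem
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Since $\nu$ is invariant, the reverse Fatou lemma gives, for every $t>0$,
\begin{equation}\label{eq:fatou}
 \nu(f^*\geq t)
 \geq\nu\{y:f(s_iy)\geq t\text{ for infinitely many }i\}
 \geq\nu(f\geq t).
\end{equation}
Letting $t\downarrow0$, we get $\nu(f^*>0)\geq\nu(f>0)$. On the other hand,
Lemma~\ref{lem:fiber} shows that
\[
 Y_0\cap\{f^*>0\}\subseteq Y_{\na}\subseteq\{f>0\}.
\]
So these three sets agree modulo null sets, and (i) follows from
Lemma~\ref{lem:fiber} with $\delta_{y,\mathbf s}=f^*(y)/2$.

If $f$ vanished almost everywhere, then almost every $\mu_y$ would be a Dirac
measure, and sending $y$ to its atom would define an equivariant measurable
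inverse of $\pi$ modulo null sets. Hence $\nu(Y_{\na})=\nu(f>0)>0$. Choose
$t_*>0$ with $\nu(f\geq t_*)>0$; this choice involves only $\pi$ and $\rho$.
By \eqref{eq:fatou}, the set $Y^*_{\mathbf s}:=Y_0\cap\{f^*\geq t_*\}$ has
positive measure. Lemma~\ref{lem:fiber} now gives (ii) with
$\delta_*=t_*/2$.
\end{proof}

\subsection{Higher-order scrambled sets}
The same argument gives the $r$-fold statement of
\cite[Proposition~4.1]{Liu}. For $r\geq2$, replace $\Phi$ by
\[
 \Phi_r(\theta):=\int\min_{k<l}\rho(x_k,x_l)\,d\theta^{\otimes r},
\]
which is weakly continuous and is positive on nonatomic measures. Since
$\nu(Y_{\na})>0$, there is $t_r>0$, independent of the sequence, with
$\nu\{y:\Phi_r(\mu_y)\geq t_r\}>0$. As in \eqref{eq:fatou}, for some
$y\in Y_0\cap Y_{\na}$ the measures $\mu_{s_iy}$ have a limit point $\theta$
with $\Phi_r(\theta)\geq t_r$. Its support contains $r$ points at mutual
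distances at least $t_r$. Apply \eqref{eq:key} to $r$ pairs of basic sets at
once, as in the last paragraph of the proof of Lemma~\ref{lem:fiber}. It
follows that the $r$-tuples with
\[
 \liminf_{i\to\infty}\max_{k<l}\rho(s_ix_k,s_ix_l)=0,
 \qquad
 \limsup_{i\to\infty}\min_{k<l}\rho(s_ix_k,s_ix_l)\geq t_r
\]
form a dense $G_\delta$ in $\supp(\mu_y)^r$. Mycielski's theorem then gives a
Cantor set in which every $r$-tuple of distinct points has both properties.

\end{document}
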